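\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=3.2cm]{geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\title{Random graphs can be far from extremal for graph minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c(H)$ be the supremum of $e(G)/|G|$ over graphs $G$ with no $H$ minor.
Random graphs and their blowups determine $c(H)$ asymptotically for complete
graphs, and for almost all $H$ of any large average degree. We show that in
general they can fail by the widest possible margin. There are connected
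graphs $H$ of maximum degree at most $d$ with
$$
c(H)=(0.319\ldots+o_d(1))|H|\sqrt{\log d},
$$
the largest value possible, for which blowups of dense random graphs give only
the trivial bound $(1/2+o_d(1))|H|$. The same goes for all dense graphs with
regular partitions of polynomial size. Indeed, a class of dense graphs that
determines $c(H)$ to within a constant factor for all $H$ must contain graphs
whose regular partitions are exponentially large.
\end{abstract}

\maketitle

\section{Introduction}

We write $G\succ H$, and call $H$ a \textsl{minor} of $G$, if the vertices $v$
of $H$ can be assigned disjoint connected sets $U_v\subset V(G)$, the
\textsl{branch sets}, so that $G$ has a $U_v$--$U_w$ edge for each
$vw\in E(H)$. The following quantity is finite, by a theorem of
Mader~\cite{Mader67}.

\begin{dfn}
The \textit{extremal function} of $H$ is
$c(H)=\sup\{\,e(G)/|G| \,:\, G\not\succ H\,\}$.
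\end{dfn}

Kostochka~\cite{Kos} and Thomason~\cite{Th84} showed that $c(K_t)$ has order
$t\sqrt{\log t}$, and Thomason~\cite{Th01} later proved that
$c(K_t)=(\alpha+o(1))t\sqrt{\log t}$, with $\alpha$ as follows.

\begin{dfn}
Let $p=0.715\ldots$ be the point of $(0,1)$ at which the function
$x/(2\sqrt{\log(1/(1-x))})$ is greatest, and let $\alpha=0.319\ldots$ be its
value there.
\end{dfn}

The lower bound comes from the random graph $G(n,p)$, whose minors were studied
by Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE}. Myers and Thomason~\cite{MT}
showed that random graphs are asymptotically extremal whenever $c(H)$ has order
$|H|\sqrt{\log|H|}$. The extremal graphs are then essentially disjoint unions of
pseudo-random graphs~\cite{Myers,MT}.

For sparse $H$, Thomason and Wales~\cite{TW}, sharpening a bound of Reed and
Wood~\cite{RW}, proved that
\begin{equation}\label{e:TW}
c(H)\leq(\alpha+o_d(1))|H|\sqrt{\log d}
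\end{equation}
whenever $H$ has average degree at most $d$. Random graphs are no longer
extremal here, because they contain very sparse $H$ as spanning
subgraphs~\cite{AF}. But a small change repairs the construction. The
\textsl{blowup} $F(s)$ of a graph $F$ has an independent set of size $s$ in place
of each vertex of $F$, and a complete bipartite graph in place of each edge.
Minors of blowups of random graphs were considered by Fox~\cite{Fox}. Norin,
Reed, Thomason and Wood~\cite{NRTW} used such blowups to show that \eqref{e:TW}
is tight for almost all $H$, and Wales~\cite{Wales} obtained matching bounds for
almost all $H$ with a prescribed block structure. At the other end of the range,
Hendrey, Norin and Wood~\cite{HNW} showed that complete multipartite graphs are
asymptotically extremal when $H$ has small separators, and that $c(H)=O(|H|)$
for hypercubes.

So the constructions that work in all these cases are of one kind. This suggests
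that $c(H)$ might always be found, at least to within a constant factor, by
testing $H$ against blowups of random graphs. Our purpose is to show that this
is false, as badly as \eqref{e:TW} allows, and that a much wider family of
constructions fails with it. We describe the family in terms of regularity. For
$S,T\subset V(G)$, let $e(S,T)$ be the number of pairs in $S\times T$ that are
edges.

\begin{dfn}
A \textit{box} is a non-empty set $S\times T\subset V(G)^2$, and its
\textit{density} is $e(S,T)/|S||T|$. The box is $\rho$-\textit{regular} if every
sub-box $S'\times T'$ with $|S'|\geq\rho|S|$ and $|T'|\geq\rho|T|$ has density
within $\rho$ of that of $S\times T$. Let $\reg_G(\rho)$ be the least number of
boxes in a partition of $V(G)^2$ in which the boxes that are not $\rho$-regular
cover at most $\rho|G|^2$ pairs. We call $G$ $C$-\textit{tame} if
$\reg_G(\rho)\leq\rho^{-C}$ for all $0<\rho\leq1/2$.
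\end{dfn}

Suppose that $F$ is pseudo-random in the sense that, for some $p_0\in[0,1]$ and
$\gamma>0$, we have $|e(S,T)-p_0|S||T||\leq|F|^{2-\gamma}$ for all $S$ and $T$.
Then every blowup of $F$ is $(8/\gamma)$-tame. Indeed, if
$|F|^{-\gamma}\leq\rho^3/2$ then a single box will do, and otherwise the
$|F|^2\leq\rho^{-8/\gamma}$ boxes formed by the classes of the blowup will do.
This covers complete graphs, Paley graphs and, with high probability, random
graphs of any density, each with all of its blowups. Graphs of bounded
VC-dimension are tame too~\cite{AFN,LS}.

\begin{theorem}\label{T:main}
Given $\epsilon>0$ and $C\geq1$, there exists $D(\epsilon,C)$ such that, for
every integer $d>D$, there is a connected graph $H$ of maximum degree at most $d$
with the following properties.
\begin{enumerate}
\item $c(H)>(\alpha-\epsilon)|H|\sqrt{\log d}$.
\item Every $C$-tame graph $G$ with $e(G)\geq d^{-C}|G|^2$ and
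$e(G)\geq(1/2+\epsilon)|H||G|$ contains a subdivision of $H$. In particular
$G\succ H$.
\end{enumerate}
\end{theorem}

Neither constant can be improved: $\alpha$ because of \eqref{e:TW}, and $1/2$
because of the complete graph of order $|H|-1$. The extremal graphs that give
(1) are blowups of complements of random intersection graphs. The condition
$e(G)\geq d^{-C}|G|^2$ is there because regularity says nothing about very sparse
graphs.

How irregular must extremal graphs be? Every graph satisfies
$\reg_G(\rho)\leq\exp(O(\rho^{-5}))$. This is the two-part case of the regularity
lemma of Duke, Lefmann and R\"odl~\cite{DLR}: splitting each irregular box into
four raises the mean square density by at least $\rho^5$. Our second theorem
says that extremal graphs must come close to this worst case, even if we are
willing to lose a constant factor.

\begin{theorem}\label{T:exp}
Given $\Lambda\geq1$, there exists $\delta>0$ with the following property. Let
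$\theta>0$, and let $\mathcal G$ be a class of graphs, all satisfying
$e(G)\geq\theta|G|^2$. Suppose that for every $H$ with $c(H)>\Lambda$ there is a
graph $G\in\mathcal G$ with $G\not\succ H$ and $e(G)/|G|\geq c(H)/\Lambda$. Then,
for every sufficiently small $\rho$, some $G\in\mathcal G$ has
$\reg_G(\rho)>\exp(\rho^{-\delta})$.
\end{theorem}

The class of all graphs with $e(G)\geq|G|^2/5$ satisfies the hypothesis with
$\Lambda=10$, as one sees from the neighbourhood of a vertex of least degree in a
minor-minimal graph (see \cite{Mader68} or \cite[Lemma~1.5]{TW}). So the
exponential bound is best possible, apart from the value of $\delta$.

The proof of Theorem~\ref{T:main} has two parts. In \S\ref{secH} we build $H$. It
is a chain of copies of one graph $H_0$, which is designed to fit into every very
regular box, but which looks random to any test of low complexity. In
\S\ref{secF} we build a graph that is locally like $G(n,p)$ and in which
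adjacency is a test of low complexity. Theorem~\ref{T:exp} is proved in
\S\ref{secexp}, using the same construction of $H$.

Logarithms are natural and $[J]=\{1,\ldots,J\}$. Two sequences of vertices of a
graph are \textsl{adjacent} if some term of one is adjacent to some term of the
other. Complexity is measured by the usual factorization norm.

\begin{dfn}
For a real matrix $\Phi$, let $\|\Phi\|$ be the least value of
$\max_x|a_x|\cdot\max_y|b_y|$ over all families of Euclidean vectors with
$\Phi(x,y)=\langle a_x,b_y\rangle$ for all $x$ and $y$.
\end{dfn}

Taking direct sums and tensor products of the vectors shows that this norm is
subadditive, and submultiplicative under entrywise products. It is unchanged when
rows or columns are repeated, or zero ones added. Identity matrices and all-ones
matrices have norm~1.

\begin{dfn}
An $m$-\textit{chain} of a graph $H_0$ consists of $m$ disjoint copies of $H_0$,
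together with a path of $m-1$ edges through the copies of one vertex.
\end{dfn}

Here are the results of \S\ref{secH} and \S\ref{secF}, from which we shall deduce
Theorem~\ref{T:main}.

\begin{theorem}\label{T:H}
There is an absolute constant $d_0$ such that the following holds. Let
$0<\epsilon,\theta\leq1/2$, let $\xi=\epsilon\theta/100$, let $0<\rho\leq\xi^5$
and let $\lambda=3\rho^{1/4}/\xi$. Let $k\geq1$, $m\geq k/\xi^2$, $d\geq d_0$ and
$J\geq2$ be integers. Then there are arbitrarily large connected bipartite graphs
$H_0$, with classes $A$ and $B$ of equal size and with maximum degree at most
$d-2$, that have the following properties.
\begin{enumerate}
\item[(a)] Let $H$ be an $m$-chain of $H_0$. Every graph $G$ with
$\reg_G(\rho)\leq k$, $e(G)\geq\theta|G|^2$ and $e(G)\geq(1/2+\epsilon)|H||G|$
contains a subdivision of $H$.
\item[(b)] Let $\Phi$ be a $J\times J$ matrix with entries in $[0,2]$, and let
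$X:A\to[J]$ and $Y:B\to[J]$ be any maps. If the average of $\Phi(X(u),Y(v))$ over
$A\times B$ exceeds $\lambda\|\Phi\|+400(\log J)/d$, then $\Phi(X(u),Y(v))>0$ for
some edge $uv$ of $H_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:F}
Let $0<\eta<1/10$ and let $d$ be a sufficiently large integer. Put
$L=\floor{(1-\eta)\log_{1/(1-p)}d}$ and $N=\ceil{\exp(L^6)}$. There is a graph $F$
with $|F|=N$ and $e(F)\geq(p-\eta)N^2/2$ such that the following hold for all
positive integers $a$ and $b$ with $ab\leq L$.
\begin{enumerate}
\item[(i)] Let $X\in V(F)^a$ and $Y\in V(F)^b$ be independent random sequences,
each containing any given vertex with probability at most $N^{-1/2}$. Then $X$
and $Y$ are non-adjacent with probability at least $d^{\eta-1}/4$.
\item[(ii)] There is a matrix $\Phi$, indexed by $V(F)^a\times V(F)^b$, with
$\|\Phi\|\leq\exp(L^{11/2})$, such that $\Phi(X,Y)=0$ if $X$ and $Y$ are adjacent
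and $1/2\leq\Phi(X,Y)\leq2$ otherwise.
\end{enumerate}
\end{theorem}

To link the two we project branch sets from a blowup onto its base graph, as
in~\cite{NRTW}.

\begin{lemma}\label{L:project}
Let $H_0$ be bipartite with classes $A$ and $B$ of size $h$, and let $H$ be an
$m$-chain of $H_0$. Suppose that $F(s)\succ H$ and $s|F|\leq(1-\eta)\ell|H|$, where
$0<\eta<1$. Then there are positive integers $a,b$ with $ab\leq\ell^2$, sets
$A'\subset A$ and $B'\subset B$ of size at least $\eta h$, and maps
$X:A'\to V(F)^a$ and $Y:B'\to V(F)^b$, such that
\begin{enumerate}
\item $X(u)$ and $Y(v)$ are adjacent whenever $u\in A'$, $v\in B'$ and
$uv\in E(H_0)$, and
\item each vertex of $F$ occurs in at most $2mh\ell/|F|$ of the $X(u)$, and in at
most that many of the $Y(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The branch sets of some copy of $H_0$ use at most $2(1-\eta)\ell h$ vertices in
all. Let $\bar a$ and $\bar b$ be their average sizes over $A$ and over $B$, and
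put $a=\floor{\bar a/(1-\eta)}$ and $b=\floor{\bar b/(1-\eta)}$. Then
$a+b\leq2\ell$, so $ab\leq\ell^2$. Let $A'=\{u\in A:|U_u|\leq a\}$ and
$B'=\{v\in B:|U_v|\leq b\}$. Both have size at least $\eta h$, by Markov's
inequality. Let $X(u)$ list the vertices of $F$ whose classes meet $U_u$, with
repetitions to bring the length up to $a$, and define $Y(v)$ likewise. Then (1)
is clear, and (2) holds because each class meets at most $s\leq2mh\ell/|F|$ branch
sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume that $\epsilon\leq1/2$. Let $\eta$ be small in terms of $\epsilon$,
let $d$ be large, and take $L$, $N$ and $F$ from Theorem~\ref{T:F}. Note that $L$
has order $\log d$, so $N$ exceeds any fixed power of $d$. We may therefore apply
Theorem~\ref{T:H} with
$$
\theta=d^{-C},\quad \rho=N^{-1/(4C)},\quad k=\floor{N^{1/4}},\quad
m=\floor{N^{1/3}},\quad J=N^L+1 .
$$
Let $H_0$ be a large graph so obtained, with classes of size $h$, and let $H$ be
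an $m$-chain of it. Then $H$ is connected and has maximum degree at most $d$.
Every $C$-tame graph has $\reg_G(\rho)\leq k$, so (2) follows from
Theorem~\ref{T:H}(a).

For (1), let $G=F(s)$ with $s=\floor{(1-\eta)|H|\sqrt L/N}$. Since $\eta$ is small
and $d$ and $h$ are large, the definitions of $L$ and $\alpha$ give
$$
e(G)/|G|\geq(p-\eta)sN/2>(\alpha-\epsilon)|H|\sqrt{\log d}.
$$
Suppose that $G\succ H$, and apply Lemma~\ref{L:project} with $\ell=\sqrt L$. If
$u\in A'$ is chosen uniformly, then $X(u)$ contains any given vertex with
probability at most $2m\sqrt L/(\eta N)\leq N^{-1/2}$. The same holds for $Y(v)$.
By Theorem~\ref{T:F}(i), the sequences $X(u)$ and $Y(v)$ are non-adjacent for at
least $\eta^2h^2d^{\eta-1}/4$ pairs $(u,v)\in A'\times B'$.

Take $\Phi$ from Theorem~\ref{T:F}(ii) and pad it with zeros to size $J\times J$.
Extend $X$ and $Y$ by sending $A\setminus A'$ to a zero row and $B\setminus B'$ to
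a zero column. The average of $\Phi(X(u),Y(v))$ over $A\times B$ is at least
$\eta^2d^{\eta-1}/8$. On the other hand
$$
\lambda\|\Phi\|+\frac{400\log J}{d}
\leq\frac{300d^C}{\epsilon}\exp\Bigl(L^{11/2}-\frac{L^6}{16C}\Bigr)
+O\Bigl(\frac{L^7}{d}\Bigr)<\frac{\eta^2d^{\eta-1}}{8}.
$$
So Theorem~\ref{T:H}(b) gives an edge $uv$ of $H_0$, with $u\in A'$ and $v\in B'$,
for which $X(u)$ and $Y(v)$ are non-adjacent. This contradicts
Lemma~\ref{L:project}(1). Hence $G\not\succ H$, and (1) follows.
\end{proof}

\section{The Excluded Graph}\label{secH}

In this section we prove Theorem~\ref{T:H}. The standard embedding lemma puts a
graph of maximum degree $d$ into a $\rho$-regular box only when $\rho$ is
exponentially small in $d$. Our $\rho$ is far larger than that, so $H_0$ has to be
specially made.

The idea is to list in advance every box we might meet. After a second, much
finer, application of regularity, a $\rho$-regular box is described by one of
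finitely many matrices, each with a small second singular value. We make $H_0$
map evenly onto all of these at once, by sampling it from their tensor product.
The product is enormous, but its second singular value is no larger than that of
the worst factor, and this is what gives property~(b). The sampling is in the
spirit of the sparse incomparability lemma of Ne\v{s}et\v{r}il and
R\"odl~\cite{NR}. The fact about products is the tensorization of maximal
correlation, due to Witsenhausen~\cite{Wit}.

\subsection{Patterns}

\begin{dfn}
A \textit{pattern} is a matrix $Q$ of non-negative rationals with sum~1, having no
zero row or column. Write $Q_1(x)$ and $Q_2(y)$ for its row and column sums. The
matrix with entries $Q(x,y)/\sqrt{Q_1(x)Q_2(y)}$ has largest singular value~1,
with singular vectors $\sqrt{Q_1}$ and $\sqrt{Q_2}$. Let $\lambda(Q)$ be its second
singular value, or $0$ if there is none.

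A bipartite graph with classes $A$ and $B$ of size $h$ \textit{follows} $Q$ if
there is a map $\phi$, taking exactly $hQ_1(x)$ vertices of $A$ to each row $x$ and
exactly $hQ_2(y)$ vertices of $B$ to each column $y$, such that
$Q(\phi(u),\phi(v))>0$ for every edge $uv$.
\end{dfn}

If $\lambda(Q)<1$ then the bipartite graph formed by the positive entries of $Q$
is connected. Singular values multiply under tensor products, so
$\lambda(Q\otimes Q')=\max\{\lambda(Q),\lambda(Q')\}$. A graph that follows
$Q\otimes Q'$ follows both $Q$ and $Q'$.

\begin{lemma}\label{L:sample}
There is an absolute constant $d_0$ such that, if $d\geq d_0$, $J\geq2$ and $Q$ is a
pattern with $\lambda(Q)\leq\lambda<1$, then there are arbitrarily large connected
bipartite graphs $H_0$, of maximum degree at most $d-2$, that follow $Q$ and have
property \textup{(b)} of Theorem~\ref{T:H}.
\end{lemma}
\begin{proof}
Let $h$ be a large multiple of the denominators of the entries of $Q$. Take sets
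$A$ and $B$ of size $h$, and a map $\phi$ whose fibres have the required sizes. For
$u\in A$ and $v\in B$, with $x=\phi(u)$ and $y=\phi(v)$, put
$$
\nu(u,v)=\frac{Q(x,y)}{h^2Q_1(x)Q_2(y)}.
$$
This is a probability distribution on $A\times B$ with uniform marginals. For any
vectors $a_u$ and $b_v$ we have
$$
\bigl|\E_\nu\langle a_u,b_v\rangle-\langle\E a_u,\E b_v\rangle\bigr|
\leq\lambda\max_u|a_u|\max_v|b_v| .
$$
To see this, average the vectors over the fibres of $\phi$, use
$\lambda(Q)\leq\lambda$ in each coordinate, and apply the Cauchy--Schwarz
inequality. Hence, if $\Phi$, $X$ and $Y$ satisfy the hypothesis of (b), then
$\E_\nu\Phi(X(u),Y(v))>400(\log J)/d$. So the set of pairs with
$\Phi(X(u),Y(v))>0$ has $\nu$-measure more than $200(\log J)/d$. Call a set that
arises in this way a \textsl{target}. A target is determined by $X$, $Y$ and the
support of $\Phi$, so there are at most $2^{J^2}J^{2h}$ targets.

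Join $u$ to $v$ with probability $dh\nu(u,v)/4$, independently for all pairs. These
probabilities are at most~1 when $h$ is large. The expected number of edges in a
target exceeds $50h\log J$, so by Chernoff's bound the target contains at most $h$
edges with probability at most $J^{-6h}$. Thus, with probability tending to~1 as
$h\to\infty$, every target contains more than $h$ edges.

Each degree is a sum of independent indicators, with mean $d/4$. So, if $d_0$ is
large, the expected number of edges meeting a vertex of degree more than $d/2$ is
at most $h/2$. With probability at least $1/2$ there are at most $h$ such edges.
Fix an outcome for which both events hold, and delete these edges. The resulting
graph follows $Q$, has maximum degree at most $d/2$, and has an edge in every
target.

It remains to make the graph connected. Partition $A$ into sets
$A_{xy}\subset\phi^{-1}(x)$, and $B$ into sets $B_{xy}\subset\phi^{-1}(y)$, of size
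$hQ(x,y)$. For each positive entry, add a path that spans $A_{xy}\cup B_{xy}$ and
alternates between the two sets. For any two positive entries in a common row or
column, add an edge from the $A$-set of one to the $B$-set of the other. As $h$ is
large, these last edges can be chosen to form a matching. The graph still follows
$Q$, it is connected because $\lambda(Q)<1$, and its maximum degree is at most
$d/2+3\leq d-2$.
\end{proof}

The next lemma extracts a pattern from a regular box. For a matrix $w$ we write
$w(S,T)$ for the sum of the entries in $S\times T$, and we refer to sums of entries
as \textsl{weights}.

\begin{lemma}\label{L:trim}
Let $w$ be a matrix indexed by $I\times I'$, with rational entries in $[0,1]$. Let
$\xi>0$, and suppose that, for some $p_0\in[0,1]$, we have
$|w(S,T)-p_0|S||T||\leq\gamma|I||I'|$ for all $S\subset I$ and $T\subset I'$. Then we
can delete rows and columns, losing weight at most $2\xi|I||I'|$, so that what
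remains is either empty or a multiple of a pattern $Q$ with
$\lambda(Q)\leq(4\gamma)^{1/4}/\xi$.
\end{lemma}
\begin{proof}
Repeatedly delete any row whose current weight is less than $\xi|I'|$, or any
column whose current weight is less than $\xi|I|$. This loses at most
$2\xi|I||I'|$. Suppose that a non-empty matrix $w'$ remains.

Let $E(x,y)=w(x,y)-p_0$. Splitting into positive and negative parts shows that
$|\sum_{x,y}f(x)E(x,y)g(y)|\leq4\gamma|I||I'|$ whenever $|f|,|g|\leq1$. So the sum of
the fourth powers of the singular values of $E$ is
$$
\sum_{x',y'}E(x',y')\sum_{x,y}E(x,y')E(x,y)E(x',y)\leq4\gamma|I|^2|I'|^2 .
$$
Now $w'$ differs from a submatrix of $E$ by a matrix of rank at most one. Its second
singular value is therefore at most $(4\gamma)^{1/4}\sqrt{|I||I'|}$. Dividing the
rows and columns by the square roots of their weights multiplies this bound by at
most $1/(\xi\sqrt{|I||I'|})$.
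\end{proof}

\subsection{Embedding the chain}

We need a bipartite form of the Blow-up Lemma of Koml\'os, S\'ark\"ozy and
Szemer\'edi~\cite{KSS}. It is essential that the regularity parameter should not
depend on the number of clusters, so we give a proof. It uses the familiar
combination of a random greedy embedding and Hall's theorem.

\begin{lemma}\label{L:embed}
Given $d\geq1$ and $0<\beta,\xi<1$, there exists $0<\tau\leq\beta$ with the following
property. Let $W_1,\ldots,W_K$ be disjoint sets of $z$ vertices in a graph $G$, where
$z\geq6/\xi$ and $2^z>K$. Let $H'$ be a bipartite graph of maximum degree at most
$d$, and let $\psi:V(H')\to[K]$ take each value at most $(1-\xi)z$ times. Suppose
that $W_{\psi(u)}\times W_{\psi(v)}$ is $\tau$-regular, with density at least $\beta$,
for every edge $uv$ of $H'$. Then $H'$ is a subgraph of $G$.
\end{lemma}
\begin{proof}
Put $\sigma=(\beta/2)^d\xi/3$, and choose $\tau\leq\sigma$ with
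$6d\tau/\xi\leq8^{-d^2/\sigma}$. Say that a vertex is \textsl{poor} for a set $Z$ if
it has fewer than $\beta|Z|/2$ neighbours in $Z$. If $W_x\times W_y$ is one of the
regular boxes in the statement, and $Z\subset W_y$ has size at least $\sigma z$, then
fewer than $\tau z$ vertices of $W_x$ are poor for $Z$.

Let $A$ and $B$ be the classes of $H'$. Split each $W_x$ into sets $W_x^A$ and
$W_x^B$, whose sizes exceed $|A\cap\psi^{-1}(x)|$ and $|B\cap\psi^{-1}(x)|$
respectively by at least $\xi z/3$. We embed the vertices of $A$ one at a time. For
$v\in B$, let $C_v$ be the set of vertices in $W^B_{\psi(v)}$ adjacent to the images
of all neighbours of $v$ embedded so far. The image of $u\in A$ is chosen uniformly
from the unused vertices of $W^A_{\psi(u)}$ that are not poor for any $C_v$ with
$uv\in E(H')$. Then $|C_v|\geq\sigma z$ throughout, and there are always at least
$\xi z/3-d\tau z\geq\xi z/6$ choices.

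It is enough to show that, with positive probability, the final sets $C_v$ have
distinct representatives. If they do not, then by Hall's theorem there are $y$ and
$S\subset B\cap\psi^{-1}(y)$ with $|\bigcup_{v\in S}C_v|<|S|$. Then $|S|>\sigma z$, and
$Z=W_y^B\setminus\bigcup_{v\in S}C_v$ has size at least $\xi z/3$. Greedily choose a
set $S'\subset S$ of $j=\ceil{\sigma z/d^2}$ vertices whose neighbourhoods in $H'$
are disjoint.

Now fix a possible triple $(y,Z,S')$. Say that a neighbour $u$ of $v\in S'$
\textsl{fails} if, when $u$ is embedded, $|C_v\cap Z|\geq\sigma z$ and the image of
$u$ is poor for $C_v\cap Z$. Conditional on all earlier choices, this has
probability at most $6\tau/\xi$. If $C_v\cap Z$ ends up empty then some neighbour of
$v$ fails. The probability that this happens for every $v\in S'$ is at most
$(6d\tau/\xi)^j\leq8^{-z}$. There are at most $K4^z<8^z$ triples, so with positive
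probability it happens for none of them.
\end{proof}

We use Szemer\'edi's regularity lemma in the following standard form
(see~\cite{KS}). Given $\tau$ and $k$, there exists $K_0$ such that, whenever a graph
of order $n\geq K_0$ has its vertices partitioned into at most $4^k$ parts, there are
disjoint sets $W_1,\ldots,W_K$ of equal size, where $1/\tau\leq K\leq K_0$, with these
properties. Each $W_x$ lies inside a part, the $W_x$ cover all but $\tau n$ vertices,
and all but $\tau K^2$ of the boxes $W_x\times W_y$ with $x\neq y$ are $\tau$-regular.

\begin{proof}[Proof of Theorem~\ref{T:H}]
Note that $\xi\leq1/400$, so $\lambda\leq3\xi^{1/4}<1$. Let
$\beta=1/\ceil{3k/(\rho\xi)}$. Take $\tau$ from Lemma~\ref{L:embed}, and then $K_0$
from the regularity lemma. Consider all patterns $P$ with $\lambda(P)\leq\lambda$ that
are multiples of a matrix having at most $K_0$ rows, at most $K_0$ columns, and
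entries in $\{0,\beta,2\beta,\ldots,1\}$. There are finitely many of them. Let $Q$ be
their tensor product, so that $\lambda(Q)\leq\lambda$. Let $H_0$ be given by
Lemma~\ref{L:sample}, with classes of size $h$, where $h$ is large in terms of all
the other parameters. Then $H_0$ has property (b), and it follows each of the
patterns $P$.

To prove (a), let $G$ be as stated there, and let $n=|G|$. Note that $n>|H|=2mh$.
Take a partition of $V(G)^2$ into at most $k$ boxes $S_i\times T_i$, as in the
definition of $\reg_G(\rho)$. The sets $S_i$ and $T_i$ cut $V(G)$ into at most $4^k$
parts, and we apply the regularity lemma to these. Let $z$ be the size of the sets
$W_x$, so that $z\geq h/K_0$. If $x\neq y$ and $W_x\times W_y$ is $\tau$-regular, let
$w(x,y)$ be its density rounded down to a multiple of $\beta$. Otherwise let
$w(x,y)=0$. For all $S,T\subset[K]$ we have
\begin{equation}\label{e:approx}
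\Bigl|z^2w(S,T)-e\Bigl(\bigcup_{x\in S}W_x,\bigcup_{y\in T}W_y\Bigr)\Bigr|
\leq(\beta+2\tau)n^2\leq3\beta n^2 .
\end{equation}

We first cut most of $w$ into patterns. Let $I_i=\{x:W_x\subset S_i\}$ and
$I_i'=\{y:W_y\subset T_i\}$. The sets $I_i\times I_i'$ partition $[K]^2$. Call $i$
\textsl{useful} if $S_i\times T_i$ is $\rho$-regular and $|S_i||T_i|\geq\xi n^2/k$. In
that case $|S_i|,|T_i|\geq2\tau n$, so $|S_i||T_i|\leq4z^2|I_i||I_i'|$. Also
$3\beta n^2\leq\rho|S_i||T_i|$. If $p_0$ is the density of the box, then regularity
gives $|e(S',T')-p_0|S'||T'||\leq\rho|S_i||T_i|$ for all $S'\subset S_i$ and
$T'\subset T_i$. Hence, by \eqref{e:approx}, the restriction of $w$ to
$I_i\times I_i'$ satisfies the hypothesis of Lemma~\ref{L:trim} with $\gamma=8\rho$.

Apply that lemma for each useful $i$, and call a resulting matrix a \textsl{piece}
if its weight is at least $K^2/(\xi m)$. The pieces occupy disjoint sets of entries of
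$w$. Since $(32\rho)^{1/4}/\xi\leq\lambda$, each piece is a multiple of a pattern that
$H_0$ follows.

Let $\Omega$ be the total weight of the pieces. By \eqref{e:approx}, the whole of
$z^2w$ has weight at least $2e(G)-5\beta n^2$. Of this, at most $(\rho+\xi)n^2$ lies in
boxes that are not useful, at most $2\xi n^2$ is lost in Lemma~\ref{L:trim}, and at
most $kn^2/(\xi m)\leq\xi n^2$ lies in matrices too light to be pieces. Therefore
$$
z^2\Omega\geq2e(G)-6\xi n^2\geq(1-3\xi/\theta)\,2e(G)\geq(1+\epsilon)|H|n
\geq(1+\epsilon)|H|Kz .
$$
Let $R$ be the graph on $[K]$ whose edges are the pairs with $w(x,y)>0$. As
$\lambda<1$, each piece has all its row and column indices in one component of $R$.
So some component has $K_1$ vertices and contains pieces of total weight $\Omega_1$,
where $\Omega_1/K_1\geq\Omega/K\geq(1+\epsilon)|H|/z$. From now on we use only these
pieces.

Next we share out the $m$ copies of $H_0$. A piece of weight $\omega$ has
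$m\omega/\Omega_1\geq1/\xi$, because $\Omega_1\leq K^2$. So the copies can be assigned
to the pieces in such a way that this piece receives at most
$\ceil{m\omega/\Omega_1}\leq(1+\xi)m\omega/\Omega_1$ of them. Map each copy into $R$ by
following its piece. If row $x$ and column $x$ of the piece have combined weight
$\omega_x$, then the copy sends exactly $h\omega_x/\omega$ vertices to $x$. The sum of
$\omega_x$ over all pieces is at most $2K_1$. So the total number of vertices sent to
$x$ is at most
$$
(1+\xi)\frac{2mhK_1}{\Omega_1}\leq\frac{1+\xi}{1+\epsilon}\,z\leq(1-2\xi)z .
$$

Finally, consider the $m-1$ edges that link the copies. The images of the ends of
such an edge are joined in $R$ by a walk of positive length at most $K$. Replace the
edge by a path of that length, and map the path along the walk. We obtain a
subdivision $H'$ of $H$ and a homomorphism $\psi$ from $H'$ to $R$. The graph $H'$ has
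maximum degree at most $d$, and it is bipartite because the new paths lie in no
cycle. There are at most $mK_0\leq\xi z$ new vertices, so $\psi$ takes each value at
most $(1-\xi)z$ times. By Lemma~\ref{L:embed}, $H'$ is a subgraph of $G$.
\end{proof}

\section{The Extremal Graphs}\label{secF}

We turn to Theorem~\ref{T:F}. A random graph has property (i); this is the heart of
the argument in~\cite{NRTW}. But it cannot have property (ii) as well, for then the
two conclusions of Theorem~\ref{T:main} would contradict one another. We use
instead the complement of a random intersection graph~\cite{KSSC}, in which the
non-edges are covered by a fairly small number of random sets.

On any few vertices the non-edges behave as though they were independent, and the
argument of~\cite{NRTW} then gives (i). On the other hand, whether two vertices are
adjacent depends only on the number of sets containing them both. That number is
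$O(\log N)$, so a polynomial of degree roughly $\sqrt{\log N}$ can tell whether it is
zero, and this gives (ii). The use of Chebyshev polynomials for such a purpose goes
back to Linial and Nisan~\cite{LN} and to Nisan and Szegedy~\cite{NS}.

Fix $\eta$, $d$, $L$ and $N$ as in the theorem. Put
$$
r=d^2,\qquad \pi=d^{-3},\qquad \mu=(1-\pi)^{-2rL}\log(1/p),\qquad R=3\log N .
$$
Then $\mu\to\log(1/p)=0.33\ldots$ as $d\to\infty$. Let $M$ be a Poisson variable with
mean $\mu/\pi^2$. Let $S_1,\ldots,S_M$ be independent random subsets of $[N]$, each
containing each element independently with probability $\pi$. Write $Z(x,y)$ for the
number of $i$ with $x,y\in S_i$. The graph $F$ has vertex set $[N]$, and distinct
vertices $x$ and $y$ are adjacent when $Z(x,y)=0$.

\begin{lemma}\label{L:random}
If $d$ is large then, with positive probability, all of the following hold.
\begin{enumerate}
\item $e(F)\geq(p-\eta)N^2/2$.
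\item $M\leq d^7$, and $Z(x,y)\leq R$ whenever $x\neq y$.
\item Suppose that $ab\leq L$, that $X_1,\ldots,X_r\in[N]^a$ and
$Y_1,\ldots,Y_r\in[N]^b$, and that no vertex occurs in two of these $2r$ sequences.
Then $X_i$ and $Y_j$ are non-adjacent for at least $r^2d^{\eta-1}/2$ pairs $(i,j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\neq y$ the variable $Z(x,y)$ is Poisson with mean $\mu$, so $xy$ is an edge
with probability $e^{-\mu}\geq p-\eta/4$. The proportion of pairs that are edges is
at most~1, so it is at least $p-\eta/2$ with probability at least $\eta/4$. This
implies (1). We show that (2) and (3) fail with probability $o(1)$.

For (2), we have $\E M\leq d^6$ and $\E e^{Z(x,y)}=e^{\mu(e-1)}\leq3$. By Markov's
inequality, (2) fails with probability at most $1/d+3/N$.

For (3), fix the sequences, and let $T$ be the set of vertices occurring in them, so
that $|T|\leq2rL$. For each pair $\{x,y\}\subset T$, count the sets $S_i$ with
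$S_i\cap T=\{x,y\}$. These counts are independent Poisson variables, each with mean
$\mu(1-\pi)^{|T|-2}\geq\log(1/p)$. So each is positive with probability at least
$1-p$. Let $E_{ij}$ be the event that the count is positive for all $x$ in $X_i$ and
$y$ in $Y_j$. This event implies that $X_i$ and $Y_j$ are non-adjacent, and its
probability is at least $(1-p)^L\geq d^{\eta-1}$. The events $E_{ij}$ involve disjoint
sets of pairs, so they are independent. By Chernoff's bound, fewer than
$r^2d^{\eta-1}/2$ of them occur with probability at most
$\exp(-r^2d^{\eta-1}/8)\leq\exp(-rd/8)$. The number of choices for $a$, $b$ and the
sequences is at most $L^2N^{2rL}=\exp(O(rL^7))$, and $L^7=o(d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:F}]
Fix an outcome satisfying Lemma~\ref{L:random}. For (i), take $r$ independent copies
of each of $X$ and $Y$. Two of these sequences share a vertex with probability at
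most $LN^{-1/2}$. So, with probability at least $1-2r^2LN^{-1/2}\geq1/2$, no two of
them do. The expected number of non-adjacent pairs $(X_i,Y_j)$ is therefore at least
$r^2d^{\eta-1}/4$, which proves (i).

For (ii), let $T_t$ be the Chebyshev polynomial of degree $t=\ceil{2\sqrt R\log L}$.
We use three standard facts: $|T_t|\leq1$ on $[-1,1]$;
$T_t(y)\geq(y+\sqrt{y^2-1})^t/2$ for $y\geq1$; and the absolute values of the
coefficients of $T_t$ sum to at most $3^t$. In particular
$$
T_t(1+1/R)\geq\tfrac12\bigl(1+\sqrt{2/R}\bigr)^t\geq\tfrac12e^{t/\sqrt R}
\geq L^2/2\geq2L .
$$
So the polynomial $f(y)=T_t(1+(1-y)/R)/T_t(1+1/R)$ satisfies $f(0)=1$, and
$|f(y)|\leq1/(2L)$ for $1\leq y\leq R$. Define a matrix $\kappa$ by
$$
\kappa(x,x)=1,\qquad \kappa(x,y)=1-f(Z(x,y))\quad\mbox{for }x\neq y .
$$
Then $\kappa(x,y)=0$ if $xy$ is an edge of $F$, and $|\kappa(x,y)-1|\leq1/(2L)$
otherwise.

The entries of $Z$ are inner products of $0$--$1$ vectors with $M$ coordinates, so
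$\|Z\|\leq M$. Hence the matrix with entries $1+(1-Z(x,y))/R$ has norm at most $M+2$,
and the matrix with entries $f(Z(x,y))$ has norm at most $(3M+6)^t$. We can make the
diagonal of the latter zero by taking its entrywise product with the all-ones matrix
minus the identity, which has norm at most~2. Therefore
$\|\kappa\|\leq1+2(3M+6)^t\leq d^{8t}$.

For $X=(x_1,\ldots,x_a)$ and $Y=(y_1,\ldots,y_b)$, put
$$
\Phi(X,Y)=\prod_{i=1}^a\prod_{j=1}^b\kappa(x_i,y_j).
$$
This is zero if $X$ and $Y$ are adjacent. Otherwise it lies between
$(1-1/(2L))^L\geq1/2$ and $(1+1/(2L))^L\leq2$. Finally, $t=O(L^3\log L)$ and
$\log d=O(L)$, so
$$
\|\Phi\|\leq d^{8tL}=\exp(O(L^5\log L))\leq\exp(L^{11/2}).\qedhere
$$
\end{proof}

\section{Constant Factors}\label{secexp}

Theorem~\ref{T:exp} does not require the best constant, but it does require a much
longer chain: $m$ must be exponential in a power of $1/\rho$. We therefore use a
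different base graph, the $q$-th tensor power $F_q$ of the complete graph $K_q$. Its
vertex set is $[q]^q$, and two vertices are adjacent if they differ in every
coordinate. Each vertex has degree $(q-1)^q\geq|F_q|/4$. What we need is that even
exponentially small sets of vertices contain large subsets with no edges between
them.

\begin{lemma}\label{L:agree}
Let $q\geq3$, and let $x$ and $y$ be random elements of $[q]^q$, each taking any given
value with probability at most $2^{q/2}q^{-q}$. Then there are $i,c\in[q]$ for which
both $\Pr[x_i=c]$ and $\Pr[y_i=c]$ are at least $1/(2q^2)$.
\end{lemma}
\begin{proof}
Let $P_i=\{c:\Pr[x_i=c]\geq1/(2q^2)\}$, and define $P_i'$ in the same way for $y$. With
probability at least $1/2$ we have $x_i\in P_i$ for all $i$. Hence
$\prod_i|P_i|\geq2^{-q/2-1}q^q$, and likewise for $\prod_i|P_i'|$. If $P_i$ and $P_i'$
were disjoint for every $i$, we would have
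$2^{-q-2}q^{2q}\leq\prod_i|P_i||P_i'|\leq4^{-q}q^{2q}$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exp}]
Put $\ell=\ceil{32\Lambda}$, $L=\ell^2$ and $\delta=1/(40L)$. We may assume that
$\theta\leq1/2$. Let $\epsilon=1/2$, so that $\xi=\theta/200$ in Theorem~\ref{T:H}. Given
a small $\rho$, put
$$
q=\floor{\rho^{-1/(20L)}},\quad k=\floor{\exp(\rho^{-\delta})},\quad
m=\ceil{k/\xi^2},\quad \sigma=\tfrac12(2q^2)^{-L}.
$$
Then $k\leq\exp\sqrt{q+1}$ and $\lambda\leq3q^{-5L}/\xi$. So, if $\rho$ is small enough,
we have $2m\ell/\sigma\leq2^{q/2}$ and $\lambda<\sigma^2/2$. Apply Theorem~\ref{T:H} with
$J=2$ and with $d\geq\max\{d_0,800/\sigma^2\}$. Let $H_0$ be a large graph so obtained,
with classes of size $h$, and let $H$ be an $m$-chain of it. Property (b), applied to
the matrix with a single~1 and three zeros, shows that $H_0$ has an edge between any
two sets $A'\subset A$ and $B'\subset B$ of size at least $\sigma h$.

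Let $G_0$ be a blowup of $F_q$ with $\ell|H|/4\leq|G_0|\leq\ell|H|/2$. Then
$e(G_0)/|G_0|\geq|G_0|/8\geq\Lambda|H|$. We claim that $G_0\not\succ H$. Suppose
otherwise, and apply Lemma~\ref{L:project} with $\eta=1/2$. We go through the pairs
$(i,j)\in[a]\times[b]$ in turn, shrinking $A'$ and $B'$ each time by a factor of at most
$2q^2$. There are at most $L$ steps, so both sets will have size at least $\sigma h$
throughout.

At step $(i,j)$, let $x$ be the $i$-th term of $X(u)$ and let $y$ be the $j$-th term of
$Y(v)$, where $u$ and $v$ are uniform in the current sets $A'$ and $B'$. Each of $x$ and
$y$ takes any given value with probability at most
$2m\ell/(\sigma q^q)\leq2^{q/2}q^{-q}$. Lemma~\ref{L:agree} provides a coordinate and a
value $c$. Keep only those $u$ and $v$ for which $x$ and $y$ have the value $c$ in that
coordinate. From then on the $i$-th term of $X(u)$ is never adjacent to the $j$-th term
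of $Y(v)$.

At the end, $X(u)$ and $Y(v)$ are non-adjacent for all $u\in A'$ and $v\in B'$. But $H_0$
has an edge between $A'$ and $B'$, contrary to Lemma~\ref{L:project}(1). This proves the
claim.

Thus $c(H)\geq\Lambda|H|$. By hypothesis there is a graph $G\in\mathcal G$ with
$G\not\succ H$ and $e(G)\geq|H||G|$. Property (a) now shows that $\reg_G(\rho)>k$, and so
$\reg_G(\rho)>\exp(\rho^{-\delta})$.
\end{proof}

\section{Further Questions}

We have not obtained a formula for $c(H)$ that is valid for all $H$. What our theorems
show is that such a formula, even one accurate only to a constant factor, cannot be
found by optimizing over blowups of dense random graphs, or over any other class of
dense graphs with small regular partitions. Thomason and Wales~\cite[Section~4]{TW}
suggested that the parameter $\gamma(H)$ of~\cite{MT}, which describes the best sizes
for branch sets in a random graph, is not enough to determine $c(H)$ for sparse $H$.
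Theorem~\ref{T:main} shows that allowing every blowup of the random graph as well does
not make up the difference.

The graphs $H$ constructed here are extremely large in terms of $d$, because of the
regularity lemma and the tensor product. Some such growth is unavoidable, since random
graphs are extremal when $c(H)$ has order $|H|\sqrt{\log|H|}$. It would be interesting
to know how fast the ratio between $c(H)$ and the best bound from blowups of random
graphs can grow, as a function of $|H|$.

Our results are consistent with the pseudo-randomness found in~\cite{Myers,MT}, which
concerns regularity for a fixed $\rho$. They show that nothing of the kind holds when
$\rho$ is as small as $\exp(-(\log d)^7)$. We do not know whether the weaker property
survives: if $c(H)/|H|\to\infty$, are there always asymptotically extremal graphs that
are pseudo-random in the sense of~\cite{Myers}?

\end{document}
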